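\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rotation axes and mapping class groups]
{Rotation axes and mapping class groups\\ of spherical 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mecchia and Seppi: for every finite
subgroup $G$ of $\SO(4)$, the inclusion of $\Isom(S^3/G)$ into $\Diff(S^3/G)$
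is bijective on path components. A lemma on the linking numbers of the rotation
axes of $G$ allows us to dispense with the classification of the finite
subgroups of $\SO(4)$, the orbifold theorem and Ricci flow in the singular case.
\end{abstract}

\maketitle

\section{Introduction}

A compact orientable \emph{spherical $3$-orbifold} is a quotient $\OO=S^3/G$ of
the round sphere by a finite group $G<\SO(4)$. Its singular set is the image of
finitely many great circles, the \emph{axes} of the rotations contained in $G$.

The \emph{Generalized Smale Conjecture} states that the isometry group of $\OO$
carries the whole homotopy type of its diffeomorphism group. For $S^3$ this is
due to Cerf \cite{Cer} at the level of path components, and to Hatcher
\cite{Hat} in full. For spherical manifolds the statement on path components
was established by McCullough \cite{McC}, building on work of many authors, and
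the full conjecture was completed by Bamler and Kleiner \cite{BK}. Orbifolds
given by Montesinos links were treated by Sakuma \cite{Sak}. Our subject is the
following general result of Mecchia and Seppi \cite{MS}, in which maps are
allowed to reverse the orientation.

\begin{Theorem*}[$\pi_0$-part of the Generalized Smale Conjecture]
For every compact orientable spherical $3$-orbifold $\OO$, the natural
homomorphism
\[
\iota:\pi_0\Isom(\OO)\longrightarrow\pi_0\Diff(\OO)
\]
is an isomorphism.
\end{Theorem*}

We know of two earlier proofs. In \cite{MS}, injectivity is obtained by going
through the list of finite subgroups of $\SO(4)$, with their normalizers and the
Seifert fibrations of their quotients. Surjectivity is deduced there from a
theorem of Cuccagna and Zimmermann \cite{CZ} and from the geometrization of
orbifolds and finite group actions \cite{BLP,DL}. Later, Chow and Li \cite{CL}
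proved the full conjecture for orbifolds by making the singular Ricci flow
argument of \cite{BK} equivariant.

Our proof looks only at the axes. Suppose that there is at least one, and
consider the group of diffeomorphisms of $S^3$ which commute with $G$ and
preserve the orientation of $S^3$ and of each axis. We show that this group is
connected if $G$ commutes with a complex structure on $\R^4$, and that otherwise
it has exactly two components, those of the identity and of the antipodal map.
The main observation is that the amount by which a map turns \emph{along} one
axis equals, up to their linking number, the amount by which it turns
\emph{around} any disjoint axis. If this amount differs from its negative, it
orients the axes so that all linking numbers agree. The sum of their area forms
is then an invariant symplectic form, which gives the complex structure.

In the singular case, the resulting proof of injectivity uses nothing beyond
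linear algebra and linking numbers. The results quoted for the rest of the
theorem are stated in Subsection \ref{quoted}. As in \cite{MS}, we do not
reprove the manifold case, nor the theorem of \cite{CZ}, which rests on the
hyperbolization of Haken manifolds and represents mapping classes by periodic
diffeomorphisms. The passage from there to isometries, for which \cite{MS}
needs geometrization, is done here by hand.

Several ingredients have antecedents. The orientation of an axis is used in
\cite{MS} to handle two exceptional groups. Axes of dihedral groups were
studied as great circle links by Walsh \cite{Wals}. Lemma \ref{antipodal} is in
the spirit of Borel's theorem on periodic maps of aspherical manifolds (see
\cite{CR}). The character in Lemma \ref{signs} comes from the theory of the
Burnside ring (see \cite{tD}), and Lemma \ref{unitary} follows the usual way of
straightening fiber-preserving maps (see \cite{HKMR}).

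\subsection*{Organization of the paper}
Section \ref{sec:orb} fixes the notation and proves the lemma on linking
numbers. Section \ref{sec:isom} treats isometries isotopic to the identity,
which gives injectivity. In Section \ref{sec:smale} we prove surjectivity and
conclude.

\section{Spherical three-orbifolds and their axes}\label{sec:orb}

\subsection{Equivariant diffeomorphisms}
Let $G<\SO(4)$ be finite and $\OO=S^3/G$. The groups $\Diff(\OO)$ and
$\Isom(\OO)$ are the quotients by $G$ of the normalizers of $G$ in $\Diff(S^3)$
and in $\Or(4)$. An isotopy of $\OO$ lifts to a path in the first normalizer,
and the induced automorphism of $G$ is constant along this path.

Let $\DD$ be the group of diffeomorphisms of $S^3$ which commute with every
element of $G$, and let $Z=\DD\cap\Or(4)$. We write $f\simeq f'$ if $f$ and $f'$
are joined by a path in $\DD$. The identity is denoted by $I$ and the antipodal
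map by $-I$.

The fixed set in $S^3$ of a non-trivial element of $G$ is empty or a great
circle. In the second case we call the element a \emph{rotation} and the circle
an \emph{axis}. Two distinct axes are disjoint or meet in a pair $\{v,-v\}$.
\emph{In all the lemmas below we assume that $G$ has at least one axis.}

Every $f\in\DD$ maps each axis to itself. We say that $f$ is \emph{positive} if
it preserves the orientation of $S^3$ and of each axis. The positive elements
form a subgroup $\DD^+$, which is a union of path components of $\DD$ and
contains $-I$. We say that $G$ is \emph{unitary} if there is $J\in Z$ with
$J^2=-I$.

\subsection{Linking numbers}\label{linking}
Suppose in this subsection that the axes $C_1,\dots,C_n$ are pairwise disjoint.
An element of $G$ which reversed some $C_i$ would fix exactly two of its points,
and so would have an axis crossing $C_i$. Hence we can orient the axes
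$G$-invariantly, and we do so. For $i\neq j$ put
$\ell_{ij}=\lk(C_i,C_j)=\pm1$.

Let $\theta_j:S^3\setminus C_j\to\R/\Z$ be the angular coordinate of the
projection to the plane orthogonal to $C_j$. We choose its sign so that
$\int_K d\theta_j=\lk(K,C_j)$ for every loop $K$. Note that
$\theta_j(-x)=\theta_j(x)+\frac12$.

\begin{Lemma}\label{key}
Suppose that the axes are pairwise disjoint and that $G$ is not unitary. Then
$n\geq3$. Moreover, let $a_1,\dots,a_n,b_1,\dots,b_n$ be elements of an abelian
group such that $a_i$ depends only on the $G$-orbit of $C_i$, and
\begin{equation}\label{relation}
b_j=\ell_{ij}\,a_i\qquad\text{for all }i\neq j .
\end{equation}
Then all the $a_i$ and $b_j$ are equal to a single element $a$, and $2a=0$.
\end{Lemma}

\begin{proof}
The group $G$ fixes no $\omega\in\Lambda^2\R^4$ with $\omega\wedge\omega\neq0$.
Indeed, such an $\omega$ is an invertible skew-symmetric matrix $B$ commuting
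with $G$, and $J=B(-B^2)^{-1/2}$ would make $G$ unitary.

Let $\omega_i$ be the unit bivector of the oriented plane of $C_i$. These
bivectors are permuted by $G$. If $n=1$, then $\omega_1+*\omega_1$ is invariant
and has non-zero square, so $n\geq2$. Now $\omega_i\wedge\omega_i=0$, while for
$i\neq j$ the sign of $\omega_i\wedge\omega_j\in\Lambda^4\R^4=\R$ is
$\ell_{ij}$. Since $\sum\omega_i$ has square zero, \emph{the $\ell_{ij}$ are not
all equal}, whichever invariant orientations were chosen. In particular
$n\geq3$.

As $n\geq3$, \eqref{relation} shows that every $a_i$ and $b_j$ is $\pm a$, where
$a=a_1$. Suppose that $a\neq-a$. For each $i$ with $a_i=-a$, reverse $C_i$ and
change the signs of $a_i$ and $b_i$. The orientations are still invariant and
\eqref{relation} still holds, but it now reads $b_j=\ell_{ij}a$. Thus
$\ell_{ij}$ does not depend on $i$ and, being symmetric, it does not depend on
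$j$ either. This contradicts the previous paragraph.
\end{proof}

\section{Isometries isotopic to the identity}\label{sec:isom}

We first treat the antipodal map, which is the only isometry requiring any
topology.

\begin{Lemma}\label{antipodal}
If $-I\simeq I$, then $G$ is unitary.
\end{Lemma}

\begin{proof}
Let $f_t$ be a path in $\DD$ from $I$ to $-I$, and consider the paths
$\gamma_x(t)=f_t(x)$ from $x$ to $-x$. If two axes met in $\{v,-v\}$, then
$\gamma_v$ would stay in this two-point set. So the axes are pairwise disjoint.

For $x\in C_i$, the path $\gamma_x$ stays in $C_i$ and makes
$a_i\in\frac12+\Z$ turns along it. For $x\notin C_j$, it avoids $C_j$, and
$\theta_j$ varies along it by $b_j\in\frac12+\Z$. By continuity these numbers do
not depend on $x$, and by equivariance $a_i$ depends only on the orbit of $C_i$.
For $i\neq j$, antipodal symmetry shows that $\theta_j$ varies by $\ell_{ij}/2$
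along any half of $C_i$. Taking $x\in C_i$ therefore gives $b_j=\ell_{ij}a_i$.
Since $2a_i\neq0$ in $\R$, Lemma \ref{key} shows that $G$ is unitary.
\end{proof}

\begin{Lemma}\label{linear}
If $A\in Z$ and $A\simeq I$, then $A$ is joined to $I$ by a path in $Z$.
\end{Lemma}

\begin{proof}
If $A=-I$, Lemma \ref{antipodal} provides the path $\exp(t\pi J)$. If $-1$ is
not an eigenvalue of $A$, the principal logarithm of $A$ is skew-symmetric and
commutes with $G$, and we take $\exp(t\log A)$.

In the remaining case, since $\det A=1$, the eigenspace $E=\ker(A+I)$ is a
$G$-invariant plane. Suppose that some $g\in G$ acts on $E$ as a reflection. It
then acts as a reflection on $E^\perp$ too, so its axis is spanned by vectors
$e\in E$ and $e'\in E^\perp$. We have $Ae=-e$, and $Ae'=e'$ because $A$ preserves
the line $\R e'$. So $A$ reverses an axis, which is impossible as $A\simeq I$.
Hence $G$ commutes with the rotations of the plane $E$. Composing with these, we
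move $A$ inside $Z$ to an element without the eigenvalue $-1$.
\end{proof}

\section{Generalized Smale conjecture}\label{sec:smale}

In this section we complete the proof of the theorem stated in the
introduction.

\begin{Theorem}\label{main}
Let $G<\SO(4)$ be any finite group and let $\OO=S^3/G$. Then
$\iota:\pi_0\Isom(\OO)\to\pi_0\Diff(\OO)$ is an isomorphism.
\end{Theorem}

We reduce surjectivity to the study of $\DD^+$, and then determine the
components of $\DD^+$.

\subsection{Results from the literature}\label{quoted}
Besides textbook facts on finite group actions, we use the following.

\begin{enumerate}
\item[(A)] Theorem \ref{main} holds when $G$ acts freely \cite{McC}.
\item[(B)] If $G$ does not act freely, there is a finite subgroup of
$\Diff(\OO)$ which meets every isotopy class of orientation-preserving
diffeomorphisms \cite{CZ}.
\item[(C)] Two elements of finite order of $\SO(4)$ which are conjugate in
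$\Diff(S^3)$ are conjugate in $\Or(4)$ \cite{dR}.
\item[(D)] Let $M$ be a compact connected orientable Seifert fibered manifold
with non-empty boundary. A diffeomorphism of $M$ which is the identity near
$\partial M$ is isotopic, relative to a collar of $\partial M$, to one which
maps fibers to fibers (Waldhausen \cite{Wald}; see \cite[Section 2]{HM} for the
relative version).
\item[(E)] A diffeomorphism of $S^2$ commuting with a finite group of rotations
is equivariantly isotopic to an isometry (for this classical fact see
\cite[Proposition 2.1]{DL}).
\end{enumerate}

\subsection{Reduction to positive diffeomorphisms}

\begin{Lemma}\label{signs}
For every $f\in\DD$ there is $A\in Z$ such that $Af$ is positive.
\end{Lemma}

\begin{proof}
For $g\in G$, let $u(g)=\pm1$ be the degree of $f$ on $\Fix(g)\subset S^3$, with
$u(g)=1$ if this set is empty. Choose a $G$-CW structure on $S^3$ and an
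equivariant cellular approximation of $f$, and let $m(c)$ be the coefficient of
a cell $c$ in its own image. The Hopf trace formula on $\Fix(g)$ gives
\[
1-u(g)=\sum_{gc=c}(-1)^{\dim c}\,m(c).
\]
As $m$ is constant on orbits, $u$ is an integral combination of permutation
characters. It has norm one and $u(I)=\pm1$, so $u/u(I)$ is an irreducible
character of degree one, that is, a homomorphism $G\to\{\pm1\}$. Let $G_0$ be its
kernel.

Suppose first that $f$ reverses the orientation of $S^3$. Every $g\in G_0$ has
$u(g)=-1$, hence a fixed point, and so
\[
0=\det(I-g)=2-2\tr g+\tr\Lambda^2g .
\]
Averaging over $G_0$ gives
$2\dim(\R^4)^{G_0}=2+\dim(\Lambda^2\R^4)^{G_0}>0$. The group $G/G_0$ has order at
most two, so it preserves a line in $(\R^4)^{G_0}$. The reflection in the
orthogonal hyperplane lies in $Z$. Composing $f$ with it, we are reduced to the
next case.

Suppose now that $f$ preserves the orientation of $S^3$. If $G_0=G$, then $f$ is
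positive. Otherwise each $g\notin G_0$ is a rotation whose axis is reversed by
$f$. The normal orientation of this axis is reversed too, and $f$ commutes with
$g$, so the angle of $g$ is $\pi$. Such a half-turn has trace $-1$ on each
eigenspace $\Lambda^2_\pm$ of the Hodge star. Therefore the multiplicity of $u$
in $\Lambda^2_\pm$ is
\[
\tfrac12\dim(\Lambda^2_\pm)^{G_0}+\tfrac12>0 .
\]
Choose unit vectors $\omega_\pm\in\Lambda^2_\pm$ on which $G$ acts by $u$. The
bivector $\omega_++\omega_-$ has square zero, so it represents a plane $E$. This
plane is $G$-invariant, and $\det(g|_E)=\det(g|_{E^\perp})=u(g)$.

Let $A\in Z$ be $-I$ on $E$ and $I$ on $E^\perp$. The axis of a rotation in
$G_0$ lies in $E$ or in $E^\perp$, and $A$ preserves its orientation. The axis
of an element outside $G_0$ is spanned by a vector of $E$ and one of $E^\perp$,
and $A$ reverses it. So $A$ and $f$ reverse the same axes, and $Af$ is positive.
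\end{proof}

\subsection{Isotopy classes of positive diffeomorphisms}

\begin{Lemma}\label{nonunitary}
If $G$ is not unitary and $f\in\DD^+$, then $f\simeq I$ or $f\simeq-I$.
\end{Lemma}

\begin{proof}
Take all lifts to $S^3$ of the elements of the finite group in (B), and let $F$
be the finite group formed by those which lie in $\DD^+$. Since isotopies lift,
$F$ meets every path component of $\DD^+$. By Lemma \ref{antipodal}, $I$ and
$-I$ lie in different components, so it suffices to show that $|F|\leq2$. Fix an
$F$-invariant Riemannian metric. Being an isometry, an element of $F$ is trivial
as soon as its differential at some fixed point is the identity.

\smallskip
\emph{Case 1: two axes meet in $\{v,-v\}$.} The group $F$ permutes these two
points. An element which fixes $v$ also fixes the tangent vectors of both axes
at $v$ and preserves the orientation, so it is trivial. Hence $|F|\leq2$.

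\smallskip
\emph{Case 2: the axes are pairwise disjoint.} Let $\eta_j$ be the average over
$F$ of the form $d\theta_j$ of Subsection \ref{linking}. It is closed and
$F$-invariant and, since $F\subset\DD^+$, its periods are still the linking
numbers with $C_j$. Therefore
\[
b_j(h)=\int_x^{h(x)}\eta_j\ \in\ \R/\Z
\]
depends neither on the path nor on $x\in S^3\setminus C_j$, and $b_j$ is a
homomorphism on $F$. If $h\in F$ preserves an oriented circle $K$ disjoint from
$C_j$, then
\begin{equation}\label{rotation}
b_j(h)=\lk(K,C_j)\,\rot(h|_K),
\end{equation}
where $\rot$ is the rotation number. Indeed, if $h$ has order $q$ and $\gamma$ is
a path in $K$ from $x$ to $h(x)$, the loop
$\gamma\cdot h\gamma\cdots h^{q-1}\gamma$ covers $K$ some number $p$ of times.
Then $\rot(h|_K)=p/q$ and $q\int_\gamma\eta_j=p\lk(K,C_j)$.

Put $a_i(h)=\rot(h|_{C_i})$. This depends only on the $G$-orbit of $C_i$, because
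$h$ commutes with $G$. By \eqref{rotation} and Lemma \ref{key},
\[
a_1(h)=b_1(h)\in\{0,\tfrac12\}.
\]
If this value is $0$, then $h$ fixes $C_1$ pointwise, and so it rotates a small
normal circle about a point of $C_1$. By \eqref{rotation} the angle is zero, so
$h$ is trivial. Thus $b_1$ embeds $F$ in a group of order two.
\end{proof}

\begin{Lemma}\label{unitary}
If $G$ is unitary and $f\in\DD^+$, then $f\simeq I$.
\end{Lemma}

\begin{proof}
Identify $\R^4$ with $\C^2$ so that $G<\mathrm U(2)$. The axes are then fibers of
the Hopf fibration $S^3\to S^2$. We will use the following remark twice. If a
finite group acts on a connected space and $\lambda$ is a continuous real
function with $e^{i\lambda}$ invariant, then $\lambda$ is invariant, because
$g\mapsto\lambda\circ g-\lambda$ is a homomorphism to $2\pi\Z$.

\smallskip
\emph{Step 1: making $f$ the identity near the axes.} Write an axis $C$ as
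$\{w=0\}$ in unitary coordinates $(z,w)$, and put $s=\arg z$. The stabilizer
$G_C$ of $C$ acts diagonally. Since $f$ is positive, the uniqueness of invariant
tubular neighborhoods \cite[Chapter VI]{Bre} lets us assume that, for small
$|w|$,
\[
f(s,w)=(s+\lambda(s),\,e^{i\mu(s)}w).
\]
Here $\lambda$ and $\mu$ are single-valued real functions on $C$: the first
because $f|_C$ has degree one, the second because $f$ preserves the linking
number of $C$ with a parallel curve. By the remark, they are $G_C$-invariant.
Replace them by $t\rho(|w|)\lambda$ and $t\rho(|w|)\mu$, where $t\in[0,1]$ and
$\rho$ is a cutoff function equal to $1$ near $0$. The formula then defines a
$G_C$-equivariant isotopy supported near $C$, which we transport by $G$ to the
orbit of $C$. Compose $f$ with the inverse isotopy, and repeat for each orbit of
axes.

\smallskip
\emph{Step 2: making $f$ fiber-preserving.} Remove thin invariant open tubes
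around the axes. The group $G$ acts freely on what remains, and the Hopf
fibration induces a Seifert fibration of the quotient. Apply (D), lift the
isotopy, and extend it by the identity over the tubes. Now $f$ maps Hopf fibers
to Hopf fibers. It preserves the orientations of the fibers and of the base,
since it is the identity on an open set.

\smallskip
\emph{Step 3: making $f$ trivial on the base.} The induced diffeomorphism
$\bar f$ of $S^2$ commutes with the image $\bar G<\SO(3)$ of $G$. The two poles
of a non-trivial $\bar g\in\bar G$ are the eigenlines of $g$. On the
corresponding oriented fibers $g$ has different rotation numbers, so $f$ cannot
exchange them. Thus $\bar f$ fixes all poles, and by (E) it is equivariantly
isotopic to a rotation $R$ fixing all poles. If there are more than two poles,
$R$ is the identity. Otherwise $\bar G$ commutes with a one-parameter group of
rotations containing $R$. In both cases we obtain an equivariant isotopy from the
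identity to $\bar f$. Lifting its velocity field orthogonally to the fibers gives
a path in $\DD$ which starts at $I$ and covers this isotopy. Composing $f$ with
its inverse, we may assume that $\bar f$ is the identity.

\smallskip
\emph{Step 4: sliding along the fibers.} As $S^3$ is simply connected,
$f(x)=e^{i\nu(x)}x$ for a smooth real function $\nu$, which is $G$-invariant by
the remark. Consider the maps $x\mapsto e^{it\nu(x)}x$ for $t\in[0,1]$. On each
fiber they have degree one and derivative $(1-t)+t(1+\nu')>0$. So they form a
path in $\DD$ from $I$ to $f$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
By (A) we may assume that $G$ has an axis.

An isometry of $\OO$ which is isotopic to the identity has a lift $A\in Z$ with
$A\simeq I$. By Lemma \ref{linear} it is joined to the identity through
isometries. Hence $\iota$ is injective.

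Let $f$ be a lift of an arbitrary diffeomorphism of $\OO$. By (C), the orthogonal
representations $g\mapsto g$ and $g\mapsto fgf^{-1}$ of $G$ have the same
character. So there is $B\in\Or(4)$ with $BgB^{-1}=fgf^{-1}$ for all $g\in G$.
Then $B$ normalizes $G$ and $B^{-1}f\in\DD$. By Lemma \ref{signs}, $AB^{-1}f$ is
positive for some $A\in Z$, and by Lemmas \ref{nonunitary} and \ref{unitary},
$AB^{-1}f\simeq\pm I$. Thus $f$ is joined, in the normalizer of $G$, to the
isometry $\pm BA^{-1}$. Hence $\iota$ is surjective.
\end{proof}

The proof also accounts for the failure of injectivity of
$\pi_0\Isom^+(\OO)\to\Out(G)$ observed in \cite{MS}. When $G$ has an axis, a
non-trivial class in the kernel lifts either to an element of $Z$ which reverses
an axis, or to the antipodal map with $G$ not unitary. The two exceptional groups
of \cite{MS} are of the first kind, and the icosahedral example at the end of
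that paper is of the second.

\end{document}
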